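\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,linktocpage]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{fact}{Fact}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Exotic groups and a variance inequality]{Exotic groups, pathological submeasures, and a variance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneider and Solecki showed that $L^{0}(\phi,G)$ has no non-trivial weakly continuous representation on a Hilbert space whenever $\phi$ is a pathological submeasure, whatever the topological group $G$. We give a short proof of this theorem, based on a variance inequality for functions on a finite cube. Beyond elementary Hilbert space geometry, it needs only compactness and the uniform boundedness principle. Their rigidity theorem for homomorphisms from $L^{0}(\phi,G)$ to $L^{0}(\mu,H)$, which was the main step of the original proof, is then recovered as a consequence.
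\end{abstract}

\subjclass[2020]{22A25, 22A10, 28A60}
\keywords{Exotic group, pathological submeasure, variance, escape property}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the absence of Hilbert space representations for groups built from pathological submeasures.

A topological group is \emph{exotic} if all its strongly continuous unitary representations are trivial. It is \emph{strongly exotic} if, for every Hilbert space $\Hi$, each homomorphism from it to the group $\GL(\Hi)$ of bounded invertible operators that is continuous for the weak operator topology is trivial. A submeasure is \emph{pathological} if the only finitely additive measure below it is zero. Herer and Christensen~\cite{HC} linked the two notions by proving that $L^{0}(\phi,\R)$ is exotic for pathological $\phi$. Exotic groups have since been found among Banach--Lie groups~\cite{Ban}, limits of finite linear groups~\cite{CT}, and unit groups of continuous rings~\cite{ST}. Schneider and Solecki extended the Herer--Christensen theorem to all target groups and to non-unitary representations~\cite[Theorem~5.5]{SS}; see~\cite{CL} for a recent application. Our aim is a simpler proof of their result.

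\begin{thmA}[Theorem~\ref{theorem:exotic}]
The group $L^{0}(\phi,G)$ is strongly exotic for every pathological submeasure $\phi$ and every topological group $G$.
\end{thmA}

The proof in~\cite{SS} reduces the problem to $G=\Z$ and a countable Boolean algebra, and makes the representation unitary by means of an invariant mean. The classification of abelian von Neumann algebras then converts the representation into homomorphisms with values in groups $L^{0}(\mu,\mathbb{T})$. These are trivial by the following theorem~\cite[Theorem~4.1]{SS}, whose proof combines a maximal inequality for amenable groups with Kelley's theorem on submodular functions~\cite{Kel} and a theorem of Christensen~\cite{Chr}.

\begin{thmB}[Theorem~\ref{theorem:rigidity}]
Let $\phi$ be a pathological submeasure, $\mu$ a measure, and $G$ and $H$ topological groups. If $H$ has the escape property, then the trivial homomorphism is the only continuous homomorphism from $L^{0}(\phi,G)$ to $L^{0}(\mu,H)$.
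\end{thmB}

The shortest earlier proof of Theorem~A known to us is the variant in~\cite[Appendix~C]{SS}. It avoids escape functions, but keeps all the steps just listed.

We use none of these steps to prove Theorem~A. Given a representation $\pi$, a vector $\xi$, and a simple function $a$, we cut $a$ into commuting pieces $a_{1},\ldots,a_{n}$ along a suitable partition and consider
\[
	F(k) \, = \, \pi\bigl(a_{1}^{k_{1}}\cdots a_{n}^{k_{n}}\bigr)\xi \qquad \bigl(k \in \{1,\ldots,2n\}^{n}\bigr).
\]
Since $\phi$ is pathological, $F$ has small variance. On the other hand, a diagonal step in the cube changes $F$ by at least a fixed multiple of $\Vert \pi(a)\xi-\xi\Vert$. So $\pi(a)$ fixes~$\xi$. Theorem~B is obtained afterwards, by applying Theorem~A to a function of positive type. This reverses the order of deduction in~\cite{SS}.

The work closest in method is the earlier paper~\cite{SS21} of Schneider and Solecki. There, concentration of real-valued functions on the same kind of product space is proved by the entropy method and combined with almost invariance, in the tradition of Gromov and Milman~\cite{GM}, to obtain extreme amenability. What we add is that, for pathological submeasures, a variance bound holds for Hilbert space valued functions and suffices for strong exoticness. The individual devices have the following origins. Lemma~\ref{lemma:weights} is a dual form of Christensen's covering criterion (see~\cite[Theorem~5]{Chr} and~\cite[Theorem~4.7]{SS21}), which we prove directly from the definition. Lemma~\ref{lemma:variance} adapts the martingale proof of the Efron--Stein inequality~\cite[Section~3.1]{BLM}. In Lemma~\ref{lemma:bounded}, part~(i) follows an argument of Banaszczyk~\cite{Ban} that is also used in~\cite{SS}, and part~(ii) is an easy case of a theorem of Megrelishvili~\cite{Meg}. Working with powers of a single element corresponds to the reduction to $\Z$ in~\cite{SS}. Finally, the proof of Theorem~B takes from~\cite{SS} the lifting of length functions and, in a version for one generator, the counting idea of~\cite[Lemmas~4.6 and~4.7]{SS}. All the lemmas we need are proved below.

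Section~\ref{section:l0} recalls the $L^{0}$ construction, and Section~\ref{section:variance} contains the variance inequality. The proof of Theorem~A is completed in Section~\ref{section:exoticness}. Theorem~B is derived from it in Section~\ref{section:rigidity}, with a routine limit argument deferred to Appendix~\ref{appendix:length}.

\subsection*{Notation}

We write $[n] \defeq \{1,\ldots,n\}$, so that $[0]=\emptyset$, and $\one \defeq (1,\ldots,1) \in \Z^{n}$. For $w \in \R^{n}$ and $I \subseteq [n]$, we put $w(I) \defeq \sum_{i \in I} w_{i}$. The average of a function $F$ over its finite domain is $\E F$. Neutral elements of groups are denoted by $e$.

\section{\texorpdfstring{$L^{0}$}{L0} groups}\label{section:l0}

This section fixes the definitions and some notation for simple functions.

By Stone duality, we regard a Boolean algebra $\mathcal{A}$ as the algebra of clopen subsets of a compact space $X$. We may assume $X \neq \emptyset$, as otherwise the groups below are trivial. A \emph{submeasure} is a monotone, subadditive function $\phi \colon \mathcal{A} \to [0,\infty)$ with $\phi(\emptyset)=0$. A \emph{measure} is a finitely additive function $\mathcal{A} \to [0,\infty)$.

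Let $G$ be a topological group. The functions $X \to G$ with finite range and all fibres in $\mathcal{A}$ form a group $S(\phi,G)$ under pointwise multiplication. It is a topological group in which a basis of identity neighborhoods is given by the sets
\[
	N_{\phi}(U,\epsilon) \, \defeq \, \{ a \in S(\phi,G) \mid \phi(\{x \mid a(x) \notin U\}) \leq \epsilon \},
\]
for $\epsilon>0$ and $U$ an identity neighborhood in $G$. The group $L^{0}(\phi,G)$ is its Ra\u{\i}kov completion, that is, its Hausdorff completion for the two-sided uniformity. This agrees with~\cite[Definition~2.2]{SS}, where a function is encoded by its family of fibres. The canonical map $\iota \colon S(\phi,G) \to L^{0}(\phi,G)$ is a continuous homomorphism with dense image, and Theorem~A needs no other property of the completion.

For $a \in S(\phi,G)$, let
\[
	\vert a \vert \, \defeq \, \phi(\{ x \mid a(x) \neq e \}).
\]
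If $\vert a \vert \leq \epsilon$, then $a \in N_{\phi}(U,\epsilon)$ for every $U$. Hence $\vert a \vert \to 0$ implies $a \to e$.

By a \emph{partition} we mean a partition of $X$ into non-empty sets $Q_{1},\ldots,Q_{n} \in \mathcal{A}$. Given one, we write $Q_{I} \defeq \bigcup_{i \in I} Q_{i}$ for $I \subseteq [n]$. For $a \in S(\phi,G)$ and $k \in \Z^{n}$, we define $a^{[k]} \in S(\phi,G)$ by $a^{[k]}(x) \defeq a(x)^{k_{i}}$ for $x \in Q_{i}$. Then
\begin{equation}\label{eq:powers}
	a^{[k+l]} = a^{[k]}a^{[l]}, \qquad a^{[\one]} = a, \qquad \bigl\vert a^{[k]} \bigr\vert \leq \phi\bigl(Q_{\{ i \mid k_{i} \neq 0\}}\bigr).
\end{equation}

\section{Submeasures and variance}\label{section:variance}

The hypothesis on $\phi$ enters only through the next lemma.

\begin{lem}\label{lemma:weights}
Let $\phi$ be a pathological submeasure and let $\delta>0$. There is a partition $Q_{1},\ldots,Q_{n}$ such that, for every $w \in [0,\infty)^{n}$, some $I \subseteq [n]$ satisfies
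\[
	\phi(Q_{I}) \leq \delta \qquad \text{and} \qquad w([n]) \leq 2w(I).
\]
In particular, $\phi(Q_{i}) \leq \delta$ for each $i \in [n]$.
\end{lem}

\begin{proof}
For a finite subalgebra $\mathcal{B}$ of $\mathcal{A}$, let $K_{\mathcal{B}}$ be the set of those $\nu \in \prod_{A \in \mathcal{A}}[0,\phi(A)]$ that are additive on $\mathcal{B}$ and satisfy $\nu(X) \geq \delta/2$. These sets are compact and downward directed, and their intersection is empty because $\phi$ is pathological. So $K_{\mathcal{B}}=\emptyset$ for some $\mathcal{B}$. Extending functions on $\mathcal{B}$ by zero, we see that every measure on $\mathcal{B}$ below $\phi$ has total mass less than $\delta/2$. Let $Q_{1},\ldots,Q_{n}$ be the atoms of $\mathcal{B}$.

If $w=0$, take $I=\emptyset$. Otherwise, rescale $w$ so that $w([n])=\delta$. Choose $I \subseteq [n]$ maximal under inclusion subject to $\phi(Q_{I}) \leq w(I)$; the empty set satisfies this condition. Then $\phi(Q_{I}) \leq \delta$. For non-empty $J \subseteq [n]\setminus I$, maximality and subadditivity give
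\[
	w(I)+w(J) \, < \, \phi(Q_{I \cup J}) \, \leq \, w(I)+\phi(Q_{J}),
\]
so $w(J) < \phi(Q_{J})$. Therefore the measure $Q_{J} \mapsto w(J\setminus I)$ on $\mathcal{B}$ lies below $\phi$. Its total mass $\delta-w(I)$ is thus less than $\delta/2$, as required. For the last assertion, let $w$ be the $i$-th unit vector.
\end{proof}

We apply this with weights given by martingale differences.

\begin{lem}\label{lemma:variance}
Let $\phi$, $\delta$, and $Q_{1},\ldots,Q_{n}$ be as in Lemma~\ref{lemma:weights}. Let $\Omega$ be a non-empty finite set, $\Hi$ a Hilbert space, and $\epsilon \geq 0$. Suppose that $F \colon \Omega^{n} \to \Hi$ satisfies $\Vert F(k)-F(l) \Vert \leq \epsilon$ whenever $\phi\bigl(Q_{\{ i \mid k_{i} \neq l_{i}\}}\bigr) \leq \delta$. Then
\[
	\E \Vert F-\E F \Vert^{2} \, \leq \, 2\epsilon^{2}.
\]
\end{lem}

\begin{proof}
We work in the Hilbert space of functions $\Omega^{n} \to \Hi$, with $\Vert F \Vert_{2}^{2} = \E\Vert F \Vert^{2}$. For $I \subseteq [n]$, let $P_{I}$ be the operator of averaging over the coordinates in $I$. These are orthogonal projections with $P_{I}P_{J}=P_{I \cup J}$. Hence the operators $D_{i} \defeq P_{[i-1]}-P_{[i]}$, for $i \in [n]$, are pairwise orthogonal projections with sum $1-P_{[n]}$, and $D_{i}P_{I}=0$ whenever $i \in I$.

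Let $I$ be given by Lemma~\ref{lemma:weights} for the weights $w_{i} \defeq \Vert D_{i}F \Vert_{2}^{2}$. Then
\[
	\E \Vert F-\E F \Vert^{2} \, = \, w([n]) \, \leq \, 2w(I) \, = \, 2\sum_{i \in I} \Vert D_{i}(F-P_{I}F) \Vert_{2}^{2} \, \leq \, 2\Vert F-P_{I}F \Vert_{2}^{2}.
\]
For each $k$, the vector $(P_{I}F)(k)$ is an average of values $F(l)$ with $l$ equal to $k$ outside~$I$. Since $\phi(Q_{I}) \leq \delta$, all these values lie within $\epsilon$ of $F(k)$. So $\Vert F-P_{I}F \Vert_{2} \leq \epsilon$.
\end{proof}

\section{Exoticness}\label{section:exoticness}

We first check that weakly continuous representations of $S(\phi,G)$ are bounded and strongly continuous. A reader interested only in strongly continuous unitary representations can skip this lemma and put $C=1$ afterwards.

\begin{lem}\label{lemma:bounded}
Let $\phi$ be a pathological submeasure, $G$ a topological group, $\Hi$ a Hilbert space, and $\pi \colon S(\phi,G) \to \GL(\Hi)$ a weakly continuous homomorphism. Then
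\begin{itemize}
	\item[(i)] $C \defeq \sup_{a} \Vert \pi(a) \Vert$ is finite;
	\item[(ii)] for every $\xi \in \Hi$, we have $\Vert \pi(b)\xi-\xi \Vert \to 0$ as $b \to e$.
\end{itemize}
\end{lem}

\begin{proof}
(i) There is an integer $m \geq 1$ such that $\vert b \vert \leq 1/m$ implies $\Vert \pi(b) \Vert \leq m$. Otherwise we would find $b_{m} \to e$ with $\Vert \pi(b_{m}) \Vert > m$, whereas a weakly convergent sequence of operators is bounded by the uniform boundedness principle. Lemma~\ref{lemma:weights} provides a partition $Q_{1},\ldots,Q_{n}$ with $\phi(Q_{i}) \leq 1/m$ for all $i$. By~\eqref{eq:powers}, every $a$ is a product of $n$ elements $b$ with $\vert b \vert \leq 1/m$. Thus $C \leq m^{n}$.

(ii) Let $M \defeq \sup_{c} \Vert \pi(c)\xi \Vert < \infty$. For all $b,c \in S(\phi,G)$,
\[
	\Vert \pi(b)\xi-\xi \Vert^{2} \, \leq \, C^{2}\Vert \pi(cb)\xi-\pi(c)\xi \Vert^{2} \, \leq \, 2C^{2}\bigl( M^{2}-\Re\langle \pi(cb)\xi,\pi(c)\xi \rangle \bigr).
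\]
As $b \to e$, the right-hand side tends to $2C^{2}(M^{2}-\Vert \pi(c)\xi \Vert^{2})$, which is arbitrarily small for suitable $c$.
\end{proof}

\begin{thm}\label{theorem:exotic}
Let $\phi$ be a pathological submeasure and $G$ a topological group. Then $S(\phi,G)$ and $L^{0}(\phi,G)$ are strongly exotic.
\end{thm}

\begin{proof}
Let $\pi \colon S(\phi,G) \to \GL(\Hi)$ be a weakly continuous homomorphism, and let $C$ be as in Lemma~\ref{lemma:bounded}(i). Fix $a \in S(\phi,G)$, $\xi \in \Hi$, and $\epsilon>0$. By Lemma~\ref{lemma:bounded}(ii), there is $\delta>0$ such that $\Vert \pi(b)\xi-\xi \Vert \leq \epsilon$ whenever $\vert b \vert \leq \delta$. Take the partition $Q_{1},\ldots,Q_{n}$ of Lemma~\ref{lemma:weights} for this $\delta$, and define
\[
	F \colon \, [2n]^{n} \, \longrightarrow \, \Hi, \quad k \, \longmapsto \, \pi\bigl(a^{[k]}\bigr)\xi .
\]
For all $k,l \in [2n]^{n}$,
\begin{equation}\label{eq:increment}
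	F(k)-F(l) \, = \, \pi\bigl(a^{[l]}\bigr)\bigl( \pi\bigl(a^{[k-l]}\bigr)\xi-\xi \bigr).
\end{equation}
By~\eqref{eq:powers} and~\eqref{eq:increment}, Lemma~\ref{lemma:variance} applies with $C\epsilon$ in place of $\epsilon$. So $\E\Vert F-\E F \Vert^{2} \leq 2C^{2}\epsilon^{2}$.

Now let $l \in [2n-1]^{n}$. Taking $k=l+\one$ in~\eqref{eq:increment}, we obtain
\begin{align*}
	\Vert \pi(a)\xi-\xi \Vert^{2} \, &\leq \, C^{2}\Vert F(l+\one)-F(l) \Vert^{2} \\
	&\leq \, 2C^{2}\bigl( \Vert F(l+\one)-\E F \Vert^{2}+\Vert F(l)-\E F \Vert^{2} \bigr).
\end{align*}
Sum over these $l$ and divide by $(2n)^{n}$. Since $\bigl(1-\tfrac{1}{2n}\bigr)^{n} \geq \tfrac{1}{2}$, this gives
\[
	\tfrac{1}{2}\Vert \pi(a)\xi-\xi \Vert^{2} \, \leq \, 4C^{2}\,\E\Vert F-\E F \Vert^{2} \, \leq \, 8C^{4}\epsilon^{2}.
\]
As $\epsilon$ was arbitrary, $\pi(a)\xi=\xi$. Hence $S(\phi,G)$ is strongly exotic.

It follows that the matrix coefficients of a weakly continuous representation of $L^{0}(\phi,G)$ are constant on the dense subgroup $\iota(S(\phi,G))$. They are therefore constant, and the representation is trivial.
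\end{proof}

\section{Homomorphism rigidity}\label{section:rigidity}

In this section we deduce Theorem~B from Theorem~A, starting with the terminology of~\cite[Definition~3.1]{SS}.

Let $H$ be a topological group. A \emph{length function} on $H$ is a map $f \colon H \to [0,\infty)$ with $f(e)=0$, $f(h^{-1})=f(h)$, and $f(hh') \leq f(h)+f(h')$ for all $h,h' \in H$. It is an \emph{escape function} if some identity neighborhood $U$ satisfies
\begin{equation}\label{eq:escape}
	\forall \epsilon>0 \ \exists m \geq 1 \ \forall h \in H \colon \quad h,h^{2},\ldots,h^{m} \in U \ \Longrightarrow \ f(h)<\epsilon .
\end{equation}
Such an $f$ is continuous at $e$ by~\eqref{eq:escape}, and hence everywhere by the triangle inequality. The group $H$ has the \emph{escape property} if each identity neighborhood contains $\{f<1\}$ for some escape function $f$.

Let $\mu$ be a measure on the algebra of clopen subsets of a compact space $Y$. By compactness, $\mu$ is countably additive on this algebra. It therefore extends to a countably additive measure, still called $\mu$, on the generated $\sigma$-algebra. We write $L^{0}(Y)$ for the space of measurable real functions on $Y$ modulo null sets, which is complete for convergence in measure. Relations between such functions, and between their level sets, are understood up to null sets.

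The following lemma, proved in Appendix~\ref{appendix:length}, says that length functions can be evaluated on elements of $L^{0}(\mu,H)$ as though these were maps from $Y$ to $H$.

\begin{lem}\label{lemma:length}
Let $H$ have the escape property. For every continuous length function $f$ on $H$, there is a continuous map $f_{\bullet} \colon L^{0}(\mu,H) \to L^{0}(Y)$ with $f_{\bullet}(\iota(s)) = f \circ s$ for all $s \in S(\mu,H)$. These maps have the following properties.
\begin{itemize}
	\item[(i)] $f_{\bullet}(e)=0$, $f_{\bullet}(c^{-1})=f_{\bullet}(c) \geq 0$, and $f_{\bullet}(cd) \leq f_{\bullet}(c)+f_{\bullet}(d)$ for all $c,d$.
	\item[(ii)] For each escape function $f$, there is a continuous length function $g$ such that $\{ f_{\bullet}(c)>0 \} \subseteq \bigcup_{m \geq 1} \{ g_{\bullet}(c^{m}) \geq 1 \}$ for all $c$.
	\item[(iii)] If $f_{\bullet}(c)=0$ for every escape function $f$, then $c=e$.
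\end{itemize}
\end{lem}

We also use the GNS construction~\cite[Proposition~C.4.2 and Theorem~C.4.10]{BHV}.

\begin{fact}
Let $\Gamma$ be a topological group. Suppose that $p \colon \Gamma \to \C$ is continuous at $e$ and of positive type, meaning that the matrix $\bigl(p(a_{j}^{-1}a_{i})\bigr)_{i,j}$ is positive semidefinite for all $a_{1},\ldots,a_{r} \in \Gamma$. Then there are a strongly continuous unitary representation $\sigma$ of $\Gamma$ and a vector $\zeta$ with $p(a)=\langle \sigma(a)\zeta,\zeta \rangle$ for all $a$. In particular, $p$ is constant if $\Gamma$ is exotic.
\end{fact}

\begin{thm}\label{theorem:rigidity}
Let $\phi$ be a pathological submeasure, $\mu$ a measure, and $G$ and $H$ topological groups. If $H$ has the escape property, then the trivial homomorphism is the only continuous homomorphism from $L^{0}(\phi,G)$ to $L^{0}(\mu,H)$.
\end{thm}

\begin{proof}
Let $\Gamma \defeq S(\phi,G_{d})$, where $G_{d}$ is $G$ with the discrete topology. The sets $\{ b \mid \vert b \vert \leq \delta \}$ form a basis of identity neighborhoods in $\Gamma$, and $\iota$ maps $\Gamma$ continuously onto a dense subgroup of $L^{0}(\phi,G)$. As $L^{0}(\mu,H)$ is Hausdorff, it suffices to show that every continuous homomorphism $\pi \colon \Gamma \to L^{0}(\mu,H)$ is trivial. Fix an escape function $f$ on $H$ and put
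\[
	p(a) \, \defeq \, \mu(\{ f_{\bullet}(\pi(a))=0 \}) \qquad (a \in \Gamma).
\]

The function $p$ is of positive type. Indeed, let $a_{1},\ldots,a_{r} \in \Gamma$. By Lemma~\ref{lemma:length}(i), for almost every $y \in Y$, the condition $f_{\bullet}(\pi(a_{j}^{-1}a_{i}))(y)=0$ defines an equivalence relation on $[r]$. The $0$--$1$ matrix of an equivalence relation is positive semidefinite, and $\bigl(p(a_{j}^{-1}a_{i})\bigr)_{i,j}$ is the integral of these matrices.

To see that $p$ is continuous at $e$, take $g$ as in Lemma~\ref{lemma:length}(ii) and let $\epsilon>0$. By continuity of $g_{\bullet} \circ \pi$, there is $\delta>0$ such that $\mu(\{ g_{\bullet}(\pi(b)) \geq 1/2 \}) \leq \epsilon$ whenever $\vert b \vert \leq \delta$. Fix such a $b$. Since $\vert b^{k} \vert \leq \vert b \vert$, each of the sets
\[
	B_{k} \, \defeq \, \{ g_{\bullet}(\pi(b^{k})) \geq 1/2 \} \qquad (k \geq 1)
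\]
has measure at most $\epsilon$. For almost every $y$ with $f_{\bullet}(\pi(b))(y)>0$, there is $m \geq 1$ such that, for all $k \geq 1$,
\[
	1 \, \leq \, g_{\bullet}(\pi(b^{m}))(y) \, \leq \, g_{\bullet}(\pi(b^{k}))(y)+g_{\bullet}(\pi(b^{k+m}))(y),
\]
and hence $y \in B_{k} \cup B_{k+m}$. Summing over $k \leq N$ shows that $2\sum_{k=1}^{N} 1_{B_{k}}(y)+m \geq N$. By Fatou's lemma,
\[
	0 \, \leq \, p(e)-p(b) \, = \, \mu(\{ f_{\bullet}(\pi(b))>0 \}) \, \leq \, \int \liminf_{N \to \infty} \frac{2}{N}\sum_{k=1}^{N} 1_{B_{k}} \, \mathrm{d}\mu \, \leq \, 2\epsilon .
\]

Since $\Gamma$ is exotic by Theorem~\ref{theorem:exotic}, the function $p$ is constant, with value $p(e)=\mu(Y)$. Thus $f_{\bullet}(\pi(a))=0$ for all $a \in \Gamma$. This holds for every escape function $f$, so $\pi$ is trivial by Lemma~\ref{lemma:length}(iii).
\end{proof}

\appendix

\section{Length functions and completion}\label{appendix:length}

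It remains to pass from simple functions to $L^{0}(\mu,H)$; compare~\cite[Lemmas~2.9 and~3.10]{SS}. This appendix plays no part in the proof of Theorem~A.

\begin{proof}[Proof of Lemma~\ref{lemma:length}]
For $s,t \in S(\mu,H)$, we have $\vert f(s(y))-f(t(y)) \vert \leq f(s(y)^{-1}t(y))$ for all $y \in Y$. So, if $s^{-1}t \in N_{\mu}(\{f<\epsilon\},\epsilon)$, then $f \circ s$ and $f \circ t$ differ by less than $\epsilon$ outside a set of measure at most $\epsilon$. Thus $s \mapsto f \circ s$ is a uniformly continuous map into the complete Hausdorff space $L^{0}(Y)$, and it induces the required map $f_{\bullet}$ on the completion.

(i) These relations hold on the dense subgroup $\iota(S(\mu,H))$. They extend by continuity, because the order of $L^{0}(Y)$ is closed.

(ii) Let $U$ satisfy~\eqref{eq:escape}, and choose an escape function $g$ with $\{g<1\} \subseteq U$. Given $\epsilon>0$, take $m$ from~\eqref{eq:escape}. The inequality
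\[
	\min\bigl\{ f_{\bullet}(c)-\epsilon, \ 1-g_{\bullet}(c), \ \ldots, \ 1-g_{\bullet}(c^{m}) \bigr\} \, \leq \, 0
\]
holds for $c \in \iota(S(\mu,H))$. Its left-hand side is a continuous function of $c$ with values in $L^{0}(Y)$, so it holds for all $c$. Hence $\{ f_{\bullet}(c)>\epsilon \} \subseteq \bigcup_{j \geq 1}\{ g_{\bullet}(c^{j}) \geq 1 \}$. Now let $\epsilon$ tend to $0$ along a sequence.

(iii) Choose a net $(s_{\lambda})$ in $S(\mu,H)$ with $\iota(s_{\lambda}) \to c$. For every escape function $f$, we have $f \circ s_{\lambda} \to f_{\bullet}(c)=0$ in measure, so $\mu(\{ f \circ s_{\lambda} \geq 1 \}) \to 0$. By the escape property, $s_{\lambda} \to e$ in $S(\mu,H)$. As $L^{0}(\mu,H)$ is Hausdorff, $c=e$.
\end{proof}

\end{document}
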